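# Powers of gap-free edge ideals are linearly presented: a proof from Euclid's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bigdeli, Herzog and Zaare-Nahandi proved that a graph, possibly with loops, is gap-free if and only if some power, equivalently every power, of its edge ideal is linearly presented. We give a short proof from the definitions. The passage from the ideal to its powers is one identity, obtained from the fact that a variable dividing a product divides a factor. The same identity leads to a formula for the nonlinear first Betti numbers of all powers of any edge ideal.

## 1. Introduction

Let $S$ be a polynomial ring over a field $K$, and let $G$ be a finite graph, possibly with loops, whose vertices are the variables of $S$. We identify an edge $\{x,y\}$ with the monomial $xy$, so a loop is a square. Let $E\neq\emptyset$ be the set of edges, and let $I=(E)$ be the edge ideal.

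The graph $G$ is *gap-free* if, for any two disjoint edges, some edge meets both. An ideal generated in degree $d$ is *linearly presented* if its first syzygies are generated in degree $d+1$. In the terminology of [BHZ], this means that its index is greater than $1$.

**Theorem** (Bigdeli–Herzog–Zaare-Nahandi [BHZ]). *The following are equivalent:*

* **(a)** *$G$ is gap-free;*
* **(b)** *$I^k$ is linearly presented for all $k\ge1$;*
* **(c)** *$I^k$ is linearly presented for some $k\ge1$.*

### Previous work

The case $k=1$ was known earlier; see [EGHP] and [DHS, Corollary 2.9].

The proof in [BHZ] has two stages. The first uses the lcm-lattice formula of Gasharov, Peeva and Welker [GPW] and the Taylor complex to show that linear presentation is equivalent to the connectedness of certain graphs of generators. The second constructs paths in these graphs by induction on $k$. It treats generators with a common edge factor separately, and then distinguishes four further cases.

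The shortest related argument I know is due to Erey, Herzog, Hibi and Saeedi Madani [EHHS, Theorem 3.1]. They show that linear presentation passes from each *squarefree* power to the next. Their proof quotes the connectivity criterion of [BHZ] and uses the disjointness of the edges in a matching. Navarra, Qureshi and Terai [NQT] recently characterized the linearly presented squarefree powers, again using that criterion and the lcm-lattice.

For simple graphs, (a)⇒(b) can also be deduced from the case $k=1$ and Villarreal's theorem that edge ideals are of fiber type [V, Theorem 3.1], which was reproved in [AF]. In that route, the work lies in the quoted theorem.

Finally, Dupont García [D] and Hà [H] recently proved that all sufficiently large powers have linear resolutions when $G$ is simple and gap-free. Chau [C] proved that large powers have linear quotients. These statements about large powers do not give the Theorem for every $k$, and their proofs are much longer.

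### What is new

The main contribution is the proof in Section 2. It proves the full Theorem, including loops, and quotes no other result.

The idea of exchanging one edge factor and inducting on $k$ is not new. Versions of it appear in [V], [BHZ], [EHHS] and [FQ, Section 2]. For simple graphs, the statement of the Lemma below is equivalent to the fiber-type property. The simplifications are as follows.

1. **No connectivity criterion is needed.** We work with the syzygies themselves. The lcm-lattice, order complexes, Taylor complex and graphs of generators are not used.
2. **The induction step has no case analysis.** We do not require an exchange to give a *linear* syzygy, only some syzygy of $I$. Euclid's lemma provides such an exchange at once, whatever the multiplicities, loops or common factors.
3. **The induction is independent of the graph.** Gap-freeness is used once, for a pair of edges.

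Section 3 gives a by-product and is not needed for the Theorem.

## 2. The proof

Let $E^k$ be the set of monomials that are products of $k$ edges, with $E^0=\{1\}$. These monomials minimally generate $I^k$. Let $F_k$ be the free $S$-module with one basis element $[u]$ for each $u\in E^k$, and let $Z_k$ be the kernel of the map $F_k\to I^k$, $[u]\mapsto u$.

This map sends each element $r[u]$ of the monomial $K$-basis of $F_k$ to a monomial. Its kernel is therefore spanned by differences of basis elements with the same image, that is, by the *binomials*
$$
r[u]-s[v],\qquad u,v\in E^k,\quad r,s\text{ monomials},\quad ru=sv .
$$
Call a binomial *linear* if $r$ and $s$ are variables. Then $I^k$ is linearly presented exactly when the linear binomials generate $Z_k$.

Define $[w][u]=[wu]$ and extend $S$-bilinearly. For $w\in E^j$, multiplication by $[w]$ maps $Z_k$ into $Z_{k+j}$ and takes linear binomials to linear binomials.

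**Lemma.** *For every graph $G$ and every $k\ge1$,*
$$
Z_k=\sum_{w\in E^{k-1}}[w]\,Z_1 .
$$

*Proof.* We prove the inclusion $\subseteq$ by induction on $k$, the case $k=1$ being trivial. Let $r[u]-s[v]\in Z_k$ be a nonzero binomial, and write $u=e_1\cdots e_k$ with $e_i\in E$.

The monomials $u$ and $v$ are distinct and have the same degree, so some variable $x$ has a larger exponent in $v$ than in $u$. Hence $x\mid r$, and $v=fv'$ for some edge $f=xy$ and some $v'\in E^{k-1}$. Cancelling $x$ from $ru=sv$ gives
$$
(r/x)\,e_1\cdots e_k=y\,s\,v' .
$$
Since $y$ is prime, it divides $(r/x)e_i$ for some $i$. Thus $re_i=tf$ for a monomial $t$.

Put $u'=u/e_i\in E^{k-1}$. Then $tfu'=ru=sfv'$, so $tu'=sv'$. Now
$$
r[u]-s[v]\;=\;[u']\,\big(r[e_i]-t[f]\big)\;+\;[f]\,\big(t[u']-s[v']\big).
$$
The first parenthesis lies in $Z_1$. The second lies in $Z_{k-1}$, where the induction hypothesis applies. ∎

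*Proof of the Theorem.*

**(a)⇒(b).** By the Lemma, it suffices to show that linear binomials generate $Z_1$. Consider a nonzero binomial $r[e]-s[f]\in Z_1$. After dividing by $\gcd(r,s)$, we may assume that $r$ and $s$ are coprime. Then $r\mid f$ and $s\mid e$. So either the binomial is linear, or $r=f$ and $s=e$ are disjoint edges.

In the latter case, (a) lets us write $e=ax$ and $f=by$ so that $g=xy$ is an edge. Then
$$
f[e]-e[f]\;=\;b\,\big(y[e]-a[g]\big)\;+\;a\,\big(b[g]-x[f]\big),
$$
and both parentheses are linear binomials.

**(b)⇒(c)** is trivial.

**(c)⇒(a).** Let $e$ and $f$ be disjoint edges. By (c), the syzygy $f[e^k]-e[e^{k-1}f]$ is an $S$-linear combination of nonzero linear binomials. Comparing coefficients of $[e^k]$ shows that one of them is, up to sign,
$$
x[e^k]-z[v]\qquad\text{with } x\mid f .
$$
Here $xe^k=zv$, and $x\neq z$ because the binomial is nonzero. So $x\mid v$, and $v$ has an edge factor $xy$. Then $y$ divides $z\,(v/x)=e^k$, and hence $y\mid e$. The edge $xy$ meets both $e$ and $f$. ∎

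**Remarks.** The two ends of an edge were never assumed to be distinct, so loops need no separate treatment. In the Lemma, generation in degree two is used only to know that $f/x$ is prime. The syzygy tested in (c)⇒(a) is the standard obstruction attached to a gap; see, for example, the proof of the main theorem of [H].

## 3. A by-product: the nonlinear first Betti numbers

For a monomial $m$, let $G_m$ be the subgraph of $G$ induced on the variables dividing $m$, and let $c(m)$ be its number of connected components. For a monomial ideal $J$, let $\beta_{1,m}(J)$ be the number of minimal first syzygies of $J$ of multidegree $m$.

In this section we use the following standard formula [MS, Theorem 1.34]:
$$
\beta_{1,m}(J)=\dim_K\widetilde H_0(\Delta;K).
$$
Here $\Delta$ is the simplicial complex of all sets $\tau$ of variables whose product $x_\tau$ divides $m$ and satisfies $m/x_\tau\in J$.

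**Proposition.** *Let $G$ be any graph, possibly with loops. Let $k\ge1$, and let $m$ be a monomial of degree at least $2k+2$. Then*
$$
\beta_{1,m}(I^k)=
\begin{cases}
c(m)-1&\text{if } m\in E^{k+1},\\
0&\text{otherwise.}
\end{cases}
$$

*Proof.* As seen in the proof of (a)⇒(b), for any graph the module $Z_1$ is generated by linear binomials and the binomials $f[e]-e[f]$. By the Lemma, $Z_k$ is generated by linear binomials and binomials whose multidegree lies in $E^{k+1}$. This proves the vanishing.

Now let $m=e_0\cdots e_k$ with $e_i\in E$, and form $\Delta$ for $J=I^k$. The support of each $e_i$ is a face of $\Delta$, so $\Delta$ and $G_m$ have the same vertices. It remains to show that they have the same components.

Let $xy$ be an edge of $G_m$ with $x\neq y$. If it is one of the $e_i$, then $\{x,y\}\in\Delta$. Otherwise $e_i=ax$ and $e_j=by$ for some $i\neq j$, and
$$
m/(ab)=xy\prod_{l\neq i,j}e_l\in E^k .
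$$
The faces $\{x,a\}$, $\{a,b\}$, $\{b,y\}$, some of which may be singletons, then connect $x$ to $y$ in $\Delta$.

Conversely, let $\{x,y\}\in\Delta$ with $x\neq y$. Then $m/(xy)$ lies in $I^k$ and has degree $2k$. So both $m$ and $m/(xy)$ are products of edges of $G_m$, and both have even degree in the variables of each component of $G_m$. The same then holds for $xy$, so $x$ and $y$ lie in one component of $G_m$. ∎

Suppose that $G$ is simple, and let $I^{[k]}$ be the ideal generated by the squarefree elements of $E^k$. Its Betti numbers occur only in squarefree multidegrees $m$. For such $m$, the ideals $I^{[k]}$ and $I^k$ give the same complex $\Delta$. The Proposition therefore recovers the characterization of Navarra, Qureshi and Terai [NQT]:

> $I^{[k]}$ is linearly presented if and only if every induced subgraph of $G$ on $2k+2$ vertices that has a perfect matching is connected.
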